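# Sharp Thresholds for the Sensitivity of LZ77 under $k$ Edits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much $k$ edits can increase the number $z$ of phrases in the LZ77 parse of a word of length $n$.

Bathie, Huber, Lagarde and Zemmari proved that after $k$ substitutions the new number of phrases $z'$ is at most $3z+4k$. Inenaga lowered this to $3z+3k-6$ for $k\ge2$. The former authors also showed that the factor $3$ drops to about $2$ once $z\gg k^{3/2}\sqrt n$, and conjectured that this threshold is tight. We disprove the conjecture by showing that
$$z'\le 2z+\sqrt{kn/2}+3k .$$
For $k=o(z)$, with $k$ even or tending to infinity, we determine the worst case, leading constants included:
$$\max z'\sim\min\Bigl\{3z,\ \ 2z+\sqrt{kn/2},\ \ z+(9kn^2/8)^{1/3}\Bigr\}.$$

We then show that stronger bounds hold over any fixed alphabet. For $2\le k\le n^{1-\eta}$ and $k=o(z)$ there are six regimes instead of three, with worst-case ratios $3$, $5/2$, $2$, $5/3$, $3/2$ and $1$. We locate all five thresholds up to constant factors.

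## 1 Introduction

The sensitivity of a compressor measures how much a small change in the input can lengthen the output. For LZ78, Lagarde and Perifel [8] showed that one extra bit can make a compressible word incompressible. LZ77 [10] is far more stable: Akagi, Funakoshi and Inenaga [1] proved that one edit at most doubles its number of phrases. In terms of the length $n$, the largest increase caused by one edit is $\Theta(n^{2/3})$; see Castelli and Lastras-Montaño [5], Blocki, Lee and Yepes-Garcia [4], and Fujie et al. [6]. Edits confined to one interval are treated in [5] and by Blocki and Lee [3]. To our recollection, a term of order $\sqrt{kn}$ already appears in [3] for that special case.

Bathie, Huber, Lagarde and Zemmari [2] considered $k$ substitutions at arbitrary positions. They proved $z'\le3z+4k$ and refined this to a trichotomy. For $n\gg k^7$ and $z\gg k$, the ratio $z'/z$ is at most about $3$, $2$ or $1$, with transitions at $z\approx k^{3/2}\sqrt n$ and $z\approx k^{1/3}n^{2/3}$. Their examples of ratio $3$ only reach $z\approx\sqrt{kn/2}$, and they conjectured that $k^{3/2}\sqrt n$ is the correct order.

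Inenaga [7] then proved $z'\le3z+3k-6$ for $k\ge2$ substitutions, insertions or deletions, and showed that equality occurs for every $k\ge 2$. This settles the additive term when the coefficient of $z$ is $3$. Our subject is the coefficient itself, as a function of $n$, $z$, $k$ and the alphabet.

### 1.1 Our Results

We write $C(w)$ for the number of LZ77 phrases of $w$, and $B(w,k)$ for the Hamming ball of radius $k$ around $w$. An *edit* is the substitution, insertion or deletion of one letter. Throughout, $n,k\ge1$ and
$$T_2=(9kn^2/8)^{1/3},\qquad T_3=\sqrt{kn/2}.$$

#### 1.1.1 Tight Upper and Lower Bounds over General Alphabets

**Theorem 1.1.** *If $|w|=n$ and $w'$ is obtained from $w$ by at most $k$ edits, then*
$$C(w')\le\min\bigl\{\,3C(w)+3k,\quad 2C(w)+T_3+3k,\quad C(w)+T_2+k\,\bigr\}.$$

The first entry is quoted from [7], or from [1] when $k=1$. The second is our main upper bound. It saves a factor $k$ over the term $k^{3/2}\sqrt{n/2}$ of [2]. The third lowers the constant in front of $k^{1/3}n^{2/3}$ from $4$ in [2] to $\sqrt[3]9/2\approx1.04$, which is the constant obtained for one edit in [4].

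Dividing by $C(w)$ gives the following trichotomy.

**Corollary 1.2.** *Let $0<\delta<1$, assume $C(w)\ge6k/\delta$, and let $r=C(w')/C(w)$. Then $r\le3+\delta$. If $C(w)\ge\sqrt{2kn}/\delta$, then $r\le2+\delta$. If $C(w)\ge(9kn^2)^{1/3}/\delta$, then $r\le1+\delta$.*

In particular, the conjecture of [2] is false.

The constants in $T_2$ and $T_3$ cannot be lowered, even for substitutions. Let $M(n,z,k)$ be the maximum of $C(w')$ over all alphabets, all $w$ with $|w|=n$ and $C(w)\le z$, and all $w'\in B(w,k)$. In asymptotic statements, $z$ and $k$ are functions of $n\to\infty$, and $f\ll g$ means $f=o(g)$.

**Theorem 1.3.** *If $2\le k\ll z\le n$, then*
$$M(n,z,k)\ge(1-o(1))\min\bigl\{3z,\ 2z+\sqrt{\lfloor k/2\rfloor n},\ z+T_2\bigr\}.$$
*Consequently, if $k$ is even or $k\to\infty$, then*
$$M(n,z,k)\sim\min\{3z,\ 2z+T_3,\ z+T_2\}.$$

**Remark.** The formula describes the transitions as well as the three plateaus. For $2\le k\ll z$, it leaves open only the case where $k$ is odd and bounded and $z=\Theta(\sqrt n)$.

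#### 1.1.2 Tight Upper and Lower Bounds over a Fixed Alphabet

The words behind Theorem 1.3, like those of [2], use a new letter for almost every phrase. Over a small alphabet the worst case is different.

**Theorem 1.4.** *In the setting of Theorem 1.1, suppose that $w$ and $w'$ are over an alphabet of size $q\ge2$ and that $\lambda=\log_q(n/k)\ge1$. Then, with absolute implied constants,*
$$C(w')\le\min\Bigl\{\tfrac52C(w)+O\Bigl(\frac{T_3}{\lambda^{1/2}}\Bigr),\quad \tfrac53C(w)+O\Bigl(\frac{T_2}{\lambda^{2/3}}\Bigr),\quad \tfrac32C(w)+O\Bigl(\frac{T_2}{\lambda^{1/3}}\Bigr)\Bigr\}.$$

Each of the six bounds in Theorems 1.1 and 1.4 is tight in its own range. Define $M_q$ like $M$, but over an alphabet of size $q$.

**Theorem 1.5.** *Fix $q\ge2$ and $\eta>0$. If $2\le k\le n^{1-\eta}$ and $k\ll z$, then $M_q(n,z,k)/z$ has the following limit.*

| Range of $z$ | Limit |
|---|---|
| $z\ll T_3/\log^{1/2}n$ | $3$ |
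| $T_3/\log^{1/2}n\ll z\ll T_3$ | $5/2$ |
| $T_3\ll z\ll T_2/\log^{2/3}n$ | $2$ |
| $T_2/\log^{2/3}n\ll z\ll T_2/\log^{1/3}n$ | $5/3$ |
| $T_2/\log^{1/3}n\ll z\ll T_2$ | $3/2$ |
| $T_2\ll z\ll n/\log n$ | $1$ |

### 1.2 Organization of the Paper and Technical Overview

Section 2 cuts $w'$ into at most $z+k$ *segments*, each copied from an interval of $w$ called its *source*. It then remains to count the phrases of $w'$ that lie inside segments.

Section 3 proves Theorems 1.1 and 1.3. In [2], sources are studied as an unordered family, and a factor $k$ is lost in extracting a subfamily with distinct endpoints. We keep the order in which sources are used, and attach a growing interval to each edit. The source of a segment that holds two phrases is at least as long as two of these intervals together, and it makes both of them grow.

Section 4 proves Theorems 1.4 and 1.5. When two consecutive segments both hold a phrase, a single phrase of $w'$ bridges them. Over a small alphabet this bridge must usually reach far into both segments, and few segments have room for that.

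Proofs of the technical statements are given in the appendices.

## 2 Preliminaries

### 2.1 Notation

Intervals are sets of consecutive integers, $|I|$ is the cardinality of $I$, and $[p]=\{1,\dots,p\}$. The factor of a word $v$ on an interval $I$ is $v[I]$, also written $v[i:j]$ when $I=[i,j]$.

### 2.2 LZ77 parsing

A *parse* of $v$ cuts it into nonempty pieces such that each piece, without its last letter, is empty or has an occurrence starting further left. Overlaps are allowed. The LZ77 parse takes the longest possible piece at each step, and its pieces are called *phrases*. This is the convention of [2, 7].

A nonempty interval $R$ is *new* in $v$ if $v[R]$ has no occurrence starting before $\min R$. Distinct new intervals spell distinct words, and an interval containing a new interval is new. Every phrase except possibly the last is new. The next lemma is classical [9].

**Lemma 2.1.** *If $v$ has $t$ disjoint new intervals, then $C(v)\ge t$. If $v$ has a parse with $t$ pieces, then $C(v)\le t$.*

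*Proof.* In any parse, a new interval contains the last position of some piece. Applied to the LZ77 parse, this gives the first claim. It also shows that every phrase but the last contains the end of a piece of the given parse. The last phrase does so trivially, which gives the second claim. ∎

Appending a run of one letter therefore increases $C$ by at most $2$, and it never decreases $C$. So in the lower bounds it suffices to build words of length at most $n$ with $C(w)\le z-2$.

### 2.3 Alignment parameters

Let $z=C(w)$ and $z'=C(w')$, and assume that $w'$ is nonempty. Fix an alignment of $w$ and $w'$ with at most $k$ edits. Letters that are not edited are *kept*.

The *markers* are the substituted or deleted positions of $w$, together with the position of $w$ just before each insertion, if there is one. There are at most $k$ markers. An interval of $w$ without a marker appears intact in $w'$.

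The *cuts* are the following positions of $w'$:

- the substituted or inserted positions;
- the position just before each deletion, if there is one;
- the positions of kept letters that end a phrase of $w$.

The last position of $w'$ is always a cut. Hence the positions of $w'$ split as
$$S_1\,c_1\,S_2\,c_2\cdots S_m\,c_m,\qquad m\le z+k,$$
where the $c_i$ are the cuts and the *segments* $S_i$ are possibly empty intervals.

A segment consists of kept letters that are consecutive in one phrase of $w$ and avoid its last letter. In particular, $\sum_i|S_i|\le n$. For each phrase of $w$, fix an earlier occurrence of the phrase without its last letter. Through this occurrence, each interval $R\subseteq S_i$ corresponds to an interval $\widehat R$ of $w$, its *source*, with $w[\widehat R]=w'[R]$.

**Lemma 2.2.** *Let $R\subseteq S_j$ be new in $w'$. Then $\widehat R$ contains a marker, and $\widehat R\not\subseteq\widehat S_i$ for all $i<j$. Distinct new intervals that lie inside segments have distinct sources.*

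*Proof.* If $\widehat R$ had no marker, its intact image would be an earlier occurrence of $w'[R]$. If $\widehat R\subseteq\widehat S_i$, then $w'[R]$ would occur within $S_i$. The last claim holds because distinct new intervals spell distinct words. ∎

A phrase of $w'$ is *inner* if it lies inside a segment. Inner phrases are new, since the last phrase contains a cut. Let $\nu_i$ be the number of inner phrases in $S_i$. Every other phrase contains a cut, so
$$z'\le m+\sum_i\nu_i.\tag{1}$$
Call $S_i$ *active* if $\nu_i\ge1$ and *heavy* if $\nu_i\ge2$. Let $N_1$ and $N_2$ be the numbers of active and heavy segments.

## 3 Upper and lower bounds over general alphabets

### 3.1 The upper bound

We use two extremal statements about intervals, for a set of at most $k$ markers. The first is a sharp form of the counting argument in [2, 4, 6].

**Proposition 3.1.** *A family of distinct intervals, each containing a marker, with total length at most $L$, has at most $(9kL^2/8)^{1/3}$ members.*

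The second takes the place of the P3-systems of [2].

**Definition 3.2 (Split system).** A *split system* is a sequence of intervals $I_1,\dots,I_N$ in which each $I_t$ comes with $\nu_t\ge2$ disjoint subintervals, called its *parts*. Each part of $I_t$ must contain a marker and must not be contained in any $I_s$ with $s<t$.

**Proposition 3.3.** *A split system with $\sum_t|I_t|\le n$ satisfies the following.*

1. $\sum_t(\nu_t-2)\le k$.
2. $N\le\sqrt{kn/2}$.
3. *If every $I_t$ has at least $h\ge1$ positions before its first part or at least $h$ positions after its last part, then $N\le k+\sqrt{2kn/h}$.*

Both propositions are proved in Appendix A. Item 3 is used only in Section 4.

*Proof of Theorem 1.1.* By Lemma 2.2, the sources of the inner phrases are distinct and each contains a marker. Their total length is at most $n$. Proposition 3.1 gives $\sum_i\nu_i\le T_2$, and (1) gives $z'\le z+k+T_2$.

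By Lemma 2.2 again, the sources of the heavy segments, taken in the order of the segments, form a split system. Its parts are the sources of the inner phrases. Proposition 3.3 gives $\sum_i\nu_i\le N_1+N_2+k$ and $N_2\le T_3$. Thus
$$z'\le m+N_1+N_2+k,\qquad N_2\le T_3.\tag{2}$$
Since $N_1\le m\le z+k$, we obtain $z'\le2z+T_3+3k$. ∎

**Remark.** Using $N_2\le m$ in (2) recovers the bound $3z+4k$ of [2]. Theorems 1.3 and 1.5 therefore do not depend on the quoted entry of Theorem 1.1.

### 3.2 The lower bound

As in [2, 6], our words consist of a header followed by blocks copied from it, and only the header is edited. To follow the transition at $T_3$, we let the same two edits split some blocks in two and others in three.

*Proof of Theorem 1.3.* The second assertion follows from the first and Theorem 1.1. For the first, fix $0<\epsilon<1$ and note that $k\ll T_3\ll T_2\ll n$. In this proof, each occurrence of $\#$ stands for a different letter.

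**Case 1: $z\le\sqrt{T_2T_3}$.** Set
$$k'=\lfloor k/2\rfloor,\quad s=\lfloor(1-\epsilon)z/k'\rfloor,\quad p=\lceil\sqrt s\,\rceil,\quad t=\min\bigl\{s,\lfloor(1-\epsilon)\sqrt{n/k'}\rfloor\bigr\}.$$
Take the header $a^{p+t}bca^{p+t}\#$, followed by $s$ blocks $a^ibca^j\#$. The first $s-t$ blocks use the first pairs $(i,j)$ of $[p]^2$ in lexicographic order. The other blocks use $i=j=p+1,\dots,p+t$, in this order. This word has at most $s+O(1)$ phrases and length $t^2+O(sp)$.

Replace $b$ and $c$ in the header by an unused letter. The following disjoint intervals are then new:

- the $\#$ of each block;
- $a^ibca^j$ in each of the first $s-t$ blocks, since every earlier block has a shorter run on at least one side;
- $a^ib$ and $ca^i$ in each of the last $t$ blocks, since every earlier block has shorter runs on both sides.

Concatenate $k'$ copies over disjoint alphabets. The length is at most $(1-\epsilon)^2n+O(z^{3/2}k^{-1/2})$, which is eventually below $n$ because $z\ll T_2$. We have $C(w)\le(1-\epsilon)z+O(k)\le z-2$, while
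$$C(w')\ge k'(2s+t)\ge(1-\epsilon-o(1))\min\{3z,\ 2z+\sqrt{k'n}\}.$$

**Case 2: $\sqrt{T_2T_3}<z\le\sqrt{nT_2}$.** Here $T_3\ll z\ll n$, so it suffices to approach $z+\min\{z,T_2\}$. Let $s=\lfloor(1-\epsilon)\min\{z,T_2\}/k\rfloor$. Take the header $a^sba^s\#$, followed by the blocks $a^iba^j\#$ for the first $s$ pairs of positive integers in order of nondecreasing $i+j$.

There are $d-1$ pairs with sum $d$, so this word has length $(1+o(1))(2s)^{3/2}/3$. Once the $b$ of the header is replaced, both $a^iba^j$ and $\#$ are new in each block.

Concatenate $k$ copies over disjoint alphabets, and append $\lfloor(1-\epsilon)z\rfloor-ks$ distinct unused letters. Since $k(2T_2/k)^{3/2}/3=n$, the length is at most $((1-\epsilon)^{3/2}+o(1))n$. Again $C(w)\le z-2$, and
$$C(w')\ge\lfloor(1-\epsilon)z\rfloor+ks\ge(1-\epsilon-o(1))\,(z+\min\{z,T_2\}).$$

**Case 3: $z>\sqrt{nT_2}$.** Here $T_2\ll z$, so a word of $z-2$ distinct letters suffices, with no edit.

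Letting $\epsilon\to0$ completes the proof. ∎

## 4 Fine-grained bounds over a fixed alphabet

### 4.1 Upper bounds

The *left margin* of an active segment $S_i$ is its part before the first inner phrase. Its *right margin* is its part after the last inner phrase. Let $\alpha_i$ and $\beta_i$ be their lengths.

An index $i$ is a *link* if $S_i$ and $S_{i+1}$ are both active. The phrase of $w'$ containing $c_i$ then consists exactly of the right margin of $S_i$, the cut $c_i$, and the left margin of $S_{i+1}$. We call this phrase the *bridge* of the link. It is not the last phrase, so it is new.

The next lemma says that long margins are rare, but that most links need them.

**Lemma 4.1.** *Let the alphabet have size $q\ge2$, let $g,h\ge1$ be integers, and put $E=\sqrt{2knq^{h+1}}$.*

1. *At most $T_2\,g^{-1/3}$ active segments have $(\alpha_i+1)(\beta_i+1)\ge g$.*
2. *At most $k+\sqrt{2kn/h}$ heavy segments have $\max\{\alpha_i,\beta_i\}\ge h$.*
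3. *At most $q^{2h}$ links have both $\beta_i<h$ and $\alpha_{i+1}<h$.*
4. *At most $E$ links have $\alpha_{i+1}<h$, and at most $E$ links have $\beta_i<h$.*

The proof is in Appendix B.

*Proof of Theorem 1.4.* We have $n\ge2k$, so $k\le T_3\le T_2$. If $\lambda<12$, the result follows from Theorem 1.1. Otherwise let $h=\lfloor\lambda/12\rfloor\ge\lambda/24$. Then $q^{h+1}\le q^{2h}\le(n/k)^{1/6}$ and $E\le\sqrt2\,k(n/k)^{7/12}$. As $\lambda\le\log_2(n/k)$, it follows that
$$k+q^{2h}=O(T_3\lambda^{-1/2}),\qquad k+T_3+E=O(T_2\lambda^{-2/3}).\tag{3}$$

Suppose that $N$ of the $m$ segments are selected. Let $J_2$ and $J_3$ count the pairs and the triples of consecutive selected segments. Then
$$2N\le m+1+J_2,\qquad3N\le2(m+1)+J_3.\tag{4}$$
Indeed, a maximal run of $d$ selected segments satisfies $2d=(d+1)+(d-1)$ and $3d\le2(d+1)+\max\{0,d-2\}$. The numbers $d+1$ sum to at most $m+1$ over all runs.

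**The coefficient $5/2$.** Select the heavy segments. Two consecutive heavy segments form a link. Either this link is counted by item 3 of Lemma 4.1, or one of its two segments is counted by item 2. Hence
$$J_2\le q^{2h}+2k+2\sqrt{2kn/h}.$$
By (3) and (4), $N_2\le m/2+O(T_3\lambda^{-1/2})$. Insert this and $N_1\le m\le z+k$ into (2).

**The coefficient $5/3$.** Select the active segments, and let $S_i$ be the middle of a selected triple. Either $\alpha_i<h$, or $\beta_i<h$, or $(\alpha_i+1)(\beta_i+1)\ge h^2$. Items 4 and 1 give
$$J_3\le2E+T_2h^{-2/3}.$$
By (3) and (4), $N_1\le2m/3+O(T_2\lambda^{-2/3})$. Insert this and $N_2\le T_3$ into (2).

**The coefficient $3/2$.** Keep the same selection. For each link $i$, either $\alpha_{i+1}<h$ or $(\alpha_{i+1}+1)(\beta_{i+1}+1)\ge h$. Hence $J_2\le E+T_2h^{-1/3}$, so $N_1\le m/2+O(T_2\lambda^{-1/3})$. We conclude with (2) as before. ∎

### 4.2 Lower bounds

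We first build words over a large alphabet and then encode them in binary. Let $\ell=\lceil\log_2n\rceil$. Two letters, $a$ and $e$, have *weight* $1$. All other letters are called *long* and have weight $\ell$. The weight of a word is the sum of the weights of its letters.

To *bar* an occurrence of a long letter $c$ is to replace it by a letter $\bar c$ that does not occur in the original word. A *copy* is a factor that has an occurrence starting further left.

**Lemma 4.2.** *Let $v$ be a nonempty word of weight $W\le n$ that can be cut into $f$ single letters and $z_0$ copies. Let $v'$ be obtained by barring at most $k$ positions, and suppose that $v'$ has $z_1$ disjoint new intervals. Then there are binary words $w$ and $w'\in B(w,k)$ with*
$$|w|=O(W),\qquad C(w)\le z_0+O(f),\qquad C(w')\ge z_1.$$

*Proof.* The word $v$ has at most $f$ distinct letters. Let $r=\lceil\frac12\log_2(f+1)\rceil$, and give each long letter $c$ its own pair $(u_1,u_2)$ of $r$-bit words. Label $c$ by $10u_1u_2$, $\bar c$ by $11u_1u_2$, $a$ by $00$, and $e$ by $01$. The labels form a prefix code.

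Let $\psi$ insert a $0$ after every bit, and let $\varphi$ map a letter with label $u$ to $110\,\psi(u)$. Let $D$ be the concatenation of $\psi(u)$ over all $u\in\{0,1\}^r$, so that $|D|=2r2^r=O(f)$. Set $w=D\varphi(v)$ and $w'=D\varphi(v')$. Then $|w|=O(W)$, and each barred position changes one bit.

The image of a copy is a copy. The image of a single letter consists of seven bits and at most two factors of $D$. Hence $C(w)\le z_0+O(f)$.

In $w'$, the factor $11$ occurs only at the start of a codeword. Since the codewords form a prefix code, every occurrence of $\varphi(u)$ with $u$ nonempty comes from an occurrence of $u$ in $v'$. So new intervals map to new intervals, and Lemma 2.1 gives $C(w')\ge z_1$. ∎

From now on, $\#$ is a single long letter. A *gadget* is a word $\#H\#K_1\cdots K_t\#$ in which every *block* $K_i$ is a factor of the *header* $H$. After some letters of $H$ are barred, a *witness* is a new interval that contains a long letter and avoids $\#$.

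**Proposition 4.3.** *Let $\rho\in\{3,\frac52,2,\frac53,\frac32\}$ and $s\to\infty$. If $\rho\ne3$, assume also $s\gg\ell^2$. There is a gadget with at most $s$ blocks such that:*

- *its header can be cut into $o(s)$ single letters and copies;*
- *barring at most two positions of its header yields $(\rho-o(1))s$ disjoint witnesses;*
- *its weight is $O(W_\rho)$, where*
$$W_3=\ell s^2,\quad W_{5/2}=s^2,\quad W_2=\ell s^{3/2},\quad W_{5/3}=\ell^{1/2}s^{3/2},\quad W_{3/2}=s^{3/2}.$$

The five gadgets are constructed in Appendix C.

### 4.3 The six regimes

*Proof of Theorem 1.5.* Here $\lambda=\Theta(\log n)$ and $k\ll z$. The upper bounds in rows 1, 3 and 6 follow from Theorem 1.1. Those in rows 2, 4 and 5 follow from Theorem 1.4.

For the lower bounds, consider one of the first five rows, with limit $\rho$. Fix $0<\epsilon<1$, and put $k'=\lfloor k/2\rfloor$ and $s=\lfloor(1-\epsilon)z/k'\rfloor\to\infty$. In rows 2 to 5 we have $s\gg\sqrt{n/(k\log n)}\gg\ell^2$, so Proposition 4.3 applies.

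Concatenate $k'$ copies of the gadget, with disjoint sets of long letters. A witness contains a long letter and avoids $\#$, so all its occurrences lie inside its own gadget. It therefore remains new.

The upper limit on $z$ in the row says exactly that $k'W_\rho\ll n$. Lemma 4.2 thus gives binary words of length $o(n)$ with
$$C(w)\le(1+o(1))k's\le z-2,\qquad C(w')\ge(\rho-o(1))(1-\epsilon)z.$$
Pad them to length $n$ and let $\epsilon\to0$.

For the last row, apply Lemma 4.2 to a word of $z$ distinct letters, barring nothing. The result has length $o(n)$ and at least $z$ phrases. Keep its first $z-2$ phrases and pad. ∎

## 5 Conclusion and Future Work

The factor $3$ in the sensitivity of LZ77 persists up to $z=\Theta(\sqrt{kn})$ over general alphabets. Over a fixed alphabet, with $k\le n^{1-\eta}$, it persists only up to $z=\Theta(\sqrt{kn/\log n})$, and three further plateaus appear.

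Some questions remain. For fixed odd $k\ge3$, we only place the coefficient of $\sqrt n$ in the first transition between $\sqrt{(k-1)/2}$ and $\sqrt{k/2}$. Over a fixed alphabet, we have not determined the shape of the transitions or the thresholds for $k=n^{1-o(1)}$. Finally, all our lower bounds assume $k\ll z$.

## A Properties of interval systems

*Proof of Proposition 3.1.* Let the family have $N\ge1$ members. At most $kj$ intervals of length $j$ contain a marker. For a real $x>0$, put $d=\lfloor x\rfloor$ and $y=\sqrt{d(d+1)}$. Summing $x-|I|$ over the family gives
$$Nx-L\le k\sum_{j=1}^dj(x-j)=\frac{ky^2(3x-2d-1)}6\le\frac{ky^2(3x-2y)}6\le\frac{kx^3}6.$$
The last two steps are instances of the AM–GM inequality. Choosing $x=(3L/k)^{1/3}$ yields $N\le3L/(2x)=(9kL^2/8)^{1/3}$. ∎

The next proof discards objects inside a source and replaces them by two objects at its ends, as Inenaga [7] does with his "breaks". Our objects are intervals rather than points, and their lengths supply the dependence on $n$.

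*Proof of Proposition 3.3.* To each marker $\mu$ we attach an interval called its *wound*, initially $\{\mu\}$. We process $I_1,\dots,I_N$ in order. A wound may be extended, or it may be *retired* for good. A wound that has not been retired is *live*. We maintain the following invariant, which is clear for $t=1$.

> Before step $t$, every interval that contains a marker and is contained in none of $I_1,\dots,I_{t-1}$ contains a live wound.

Write $I_t=[l,r]$. By the invariant, each of its $\nu_t\ge2$ parts contains a live wound. Among the live wounds contained in $I_t$, let $U$ have the smallest right endpoint and let $V$ have the largest left endpoint. Since $I_t$ contains two disjoint live wounds, $\max U<\min V$. Therefore
$$|I_t|\ge|U|+|V|.\tag{5}$$
Extend $U$ to $[l-1,\max U]$ and $V$ to $[\min V,r+1]$. Retire all other live wounds contained in $I_t$.

To check the invariant, let $R$ contain a marker and be contained in none of $I_1,\dots,I_t$. Before the step, $R$ contained a live wound $W$. If $W\not\subseteq I_t$, then $W$ is unchanged and still live. Otherwise $R$ meets $I_t$ without being contained in it, so $R$ contains $l-1$ or $r+1$. In the first case $R\supseteq[l-1,\max W]$, which contains the extended $U$. In the second case $R\supseteq[\min W,r+1]$, which contains the extended $V$.

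*Item 1.* Step $t$ retires at least $\nu_t-2$ wounds, and there are at most $k$ wounds in all.

*Item 2.* Let $s_\mu$ be the number of extensions of the wound of $\mu$, so that $\sum_\mu s_\mu=2N$. Each extension adds at least one position. Just before its $j$-th extension, a wound thus has length at least $j$. By (5) and the Cauchy–Schwarz inequality,
$$n\ge\sum_\mu(1+\dots+s_\mu)\ge\frac12\sum_\mu s_\mu^2\ge\frac{(2N)^2}{2k}.$$

*Item 3.* We may assume $N>k$. At least $N-k$ steps retire no wound. In such a step, $U$ and $V$ are the only live wounds contained in $I_t$. So $U$ lies in the first part and $V$ in the last.

By hypothesis, one of these two wounds, say $W$, has at least $h$ positions of $I_t$ on its outer side. Then $|I_t|\ge|W|+h$, and $W$ grows by at least $h$. Charge the step to $W$. The $j$-th step charged to a given wound has $|I_t|\ge jh$. As in item 2, this gives $n\ge h(N-k)^2/(2k)$. ∎

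## B Margins and bridges

*Proof of Lemma 4.1.*

*Item 1.* Exactly $(\alpha_i+1)(\beta_i+1)$ subintervals of $S_i$ contain all its inner phrases, and they are all new. Choose $g$ of them in each of the $N$ segments concerned. By Lemma 2.2, their $gN$ sources are distinct and contain markers. Their total length is at most $gn$. Proposition 3.1 gives $gN\le T_2\,g^{2/3}$.

*Item 2.* By Lemma 2.2, the sources of the segments concerned form a split system. Apply item 3 of Proposition 3.3.

*Item 3.* The bridges of these links spell distinct words of length at most $2h-1$. There are fewer than $q^{2h}$ such words.

*Item 4.* To a link $i$ with $\alpha_{i+1}<h$, associate a triple $(\mu,d,u)$ as follows:

- $\mu$ is a marker in the source of an inner phrase of $S_i$;
- $d=\max\widehat S_i-\mu+1$, so that $1\le d\le|S_i|$;
- $u$ is the word spelled by $c_i$ and the left margin of $S_{i+1}$, so that $1\le|u|\le h$.

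The word $w[\mu:\mu+d-1]\,u$ occurs in $w'$ ending where the bridge ends, and it has the bridge as a suffix. If two links had the same triple, the later bridge would also occur ending where the earlier bridge ends. This is impossible, because bridges are new.

Thus, if $s$ links share the pair $(\mu,u)$, their values of $d$ are distinct. Their segments $S_i$ then have total length at least $s^2/2$. There are at most $kq^{h+1}$ pairs $(\mu,u)$. By the Cauchy–Schwarz inequality, the number $N$ of links concerned satisfies $n\ge N^2/(2kq^{h+1})$, that is, $N\le E$.

For links with $\beta_i<h$, take $\mu$ in the source of an inner phrase of $S_{i+1}$ and put $d=\mu-\min\widehat S_{i+1}+1$. Let $u$ be spelled by the right margin of $S_i$ and $c_i$. The word $u\,w[\mu-d+1:\mu]$ occurs starting where the bridge starts, and it has the bridge as a prefix. The same argument applies. ∎

## C The five gadgets

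We prove Proposition 4.3. In each gadget, we bar the unique $b$ of the header, and also its unique $c$ if there is one. All letters other than $a$ and $e$ are long. Pairs and triples are always listed in lexicographic order. A run of one letter can be cut into one letter and at most one copy. In our counts we ignore $O(1)$ witnesses that are missing at the first and last blocks.

**Rulers.** For a parameter $g\ge1$, let $X_1$ and $Y_1$ be empty, and let
$$X_{i+1}=e^gx_iX_i,\qquad Y_{j+1}=Y_jy_je^g.$$
All five gadgets have the following two properties, as can be read off their lists of blocks.

- Every run of $a$'s displayed in a block is a maximal run of the gadget.
- When a block starts with $e^rx_iX_i$, for some $r\ge0$, this $x_i$ is preceded in the gadget by fewer than $g$ consecutive $e$'s. Symmetrically, when a block ends with $Y_jy_je^r$, this $y_j$ is followed by fewer than $g$ consecutive $e$'s.

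By the second property, these occurrences of $X_i$ and $Y_j$ do not extend to $X_{i+1}$ and $Y_{j+1}$.

Now consider a factor that contains $b$ or $c$. Since the header is barred, an earlier occurrence must align this letter with the same letter in an earlier block. This is impossible if the factor needs a longer run of $a$'s, or a ruler of larger index, than that block has at the corresponding place. We call this the *comparison rule*.

**Fillers.** Let $\gamma=\lceil\sqrt s\,\rceil$ and $H_0=\prod_{i=1}^{\gamma}\#e^\gamma d_id_ie^\gamma$. Let $F_1,F_2,\dots$ enumerate the factors $e^jd_id_ie^j$ of $H_0$, for $(i,j)\in[\gamma]^2$.

Each filler is used at most once as a block. When it stands between two $a$'s, the factors $ae^jd_i$ and $d_ie^ja$ occur nowhere else, so they give two witnesses. The word $H_0$ can be cut into $O(\sqrt s)$ letters and copies. For $s\gg\ell^2$, it has weight $O(s)$, and each filler has weight $O(\sqrt s)$.

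### C.1 Ratio $3$

Let $g=1$ and $p=\lceil\sqrt s\,\rceil$. In this gadget only, the indices of the letters $x_i$ are read modulo $p$, and those of the letters $y_j$ modulo $p+1$. The header is $X_{s+1}\,bc\,Y_{s+1}$, and the blocks are
$$x_iX_i\,bc\,Y_iy_i\qquad(i=1,\dots,s).$$
By the comparison rule, $X_ib$ and $cY_i$ are witnesses in block $i$.

A $y$-letter is directly followed by an $x$-letter only where two blocks meet. Since $s\le p(p+1)$, the Chinese remainder theorem shows that these factors $y_ix_{i+1}$ are all different. This gives a third witness per block.

Both rulers in the header are periodic, so the header can be cut into $O(p)$ letters and copies. The weight of the gadget is $O(\ell s^2)$.

### C.2 Ratio $5/2$

Let $p=\lfloor\sqrt{s/2}\rfloor$, $g=p+1$ and $P=2p^2+1$. The header is $a^PbX_{p+1}ca^PY_{p+1}$. For the $t$-th pair $(i,j)\in[p]^2$, write the two blocks
$$a^{2t}\,bX_{p+1}c\,a^{2t},\qquad e^jx_iX_i\,ca^P\,Y_jy_je^i.$$
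They provide five disjoint witnesses, the last of which ends in the next block:
$$a^{2t-1}b,\qquad X_{p+1}ca^{2t-1},\qquad ae^jx_i,\qquad X_ica^PY_j,\qquad y_je^ia.$$

The first two are new by the comparison rule. Earlier blocks of the first kind have runs of at most $2t-2$ letters $a$. Blocks of the second kind contain no $b$, and their rulers have index at most $p$.

The fourth is also new by the comparison rule. In blocks of the first kind, $c$ is followed by fewer than $P$ letters $a$. Earlier blocks of the second kind have a smaller $i$ or a smaller $j$.

Inside a ruler, $x_i$ is preceded by $e^g$ and $y_j$ is followed by $e^g$. As $i,j<g$, the third and fifth factors can occur only where two blocks meet. Each of them determines $(i,j)$, so each occurs once.

The header can be cut into $O(p)$ letters and copies. The header and each block have weight $O(p^2+p\ell)=O(s)$, for a total of $O(s^2)$.

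### C.3 Ratio $2$

Let $g=1$ and $p=\lfloor\sqrt s\rfloor$. The header is $X_{p+1}bY_{p+1}$, and the blocks are
$$x_iX_i\,b\,Y_jy_j\qquad\bigl((i,j)\in[p]^2\bigr).$$
By the comparison rule, $X_ibY_j$ is a witness. For $j<p$, the factor $y_jx_i$ occurs only where block $(i,j)$ meets the next block, so it is a second witness.

There are $2p^2-p$ witnesses. The header has $O(p)$ letters, and the weight of the gadget is $O(\ell p^3)=O(\ell s^{3/2})$.

### C.4 Ratio $5/3$

Let $p=\lfloor\sqrt{s/(3\ell)}\rfloor$, $g=\ell+1$ and $P=2\ell p+1$. The header is $X_{p+1}a^Pba^PY_{p+1}H_0$. For the $t$-th triple $(i,r,j)\in[p]\times[\ell]\times[p]$, put
$$I=(i-1)\ell+r,\qquad J=(r-1)p+j,$$
and write the three blocks
$$F_t,\qquad a^{2I}\,ba^P\,Y_jy_je^r,\qquad x_iX_i\,a^Pb\,a^{2J}.$$
Besides the two witnesses of the filler, they provide
$$a^{2I-1}ba^PY_j,\qquad y_je^rx_i,\qquad X_ia^Pba^{2J-1}.$$

Since $2I,2J<P$, the first of these factors can align its $b$ only with a block of the second kind. Likewise, the last can align its $b$ only with a block of the third kind. The pairs $(I,j)$ and $(i,J)$ both increase lexicographically with $t$, so the comparison rule shows that both factors are new.

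The middle factor can occur only where a block of the second kind meets one of the third kind. It determines $(i,r,j)$, so it occurs once.

We thus have five disjoint witnesses for every three blocks, and $3\ell p^2=(1-o(1))s$ blocks. The header can be cut into $O(\sqrt s)$ letters and copies, and has weight $O(s)$. Each block has weight $O(\ell p+\sqrt s)=O(\sqrt{\ell s})$, for a total of $O(\ell^{1/2}s^{3/2})$.

### C.5 Ratio $3/2$

Let $p=\lfloor\sqrt{s/2}\rfloor$. The header is $a^{2p}ba^{2p}H_0$. For the $t$-th pair $(i,j)\in[p]^2$, write the two blocks
$$F_t,\qquad a^{2i}ba^{2j}.$$
The filler gives two witnesses, and $a^{2i-1}ba^{2j-1}$ is a third by the comparison rule. They are disjoint, so there are three witnesses for every two blocks. The header can be cut into $O(\sqrt s)$ letters and copies, and the weight of the gadget is $O(s^{3/2})$.

This completes the proof of Proposition 4.3. ∎
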